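# Artinian D-modules and a short proof of Núñez-Betancourt's finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a polynomial or power series ring over a local ring $(R,\mathfrak m)$. Núñez-Betancourt proved that $H^0_{\mathfrak mS}H^i_I(S)$ has finitely many associated primes when $\dim R/(I\cap R)\le 1$. The existing proofs rest on his theory of $\Sigma$-finite $D$-modules. We show that these modules are Artinian over the ring of $R$-linear differential operators, and that this suffices. The proof consists of two elementary lemmas and one Noetherian induction. An independent example shows that the hypothesis on $I$ cannot be dropped.

## 1. Introduction

All rings are commutative and Noetherian, except rings of differential operators. In Sections 1 and 2, $(R,\mathfrak m,K)$ is an arbitrary local ring,
$$S=R[x_1,\dots,x_n]\quad\text{or}\quad S=R[[x_1,\dots,x_n]],$$
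and $D=D(S,R)$ is the ring of $R$-linear differential operators on $S$.

### Known results

Hochster asked whether $H^0_{\mathfrak mS}H^i_I(S)$ has finitely many associated primes for every ideal $I\subseteq S$. He asked the same for any flat extension with regular closed fiber [NB14, Questions 1.1 and 1.2]. The main theorem of [NB14] is the following partial answer.

**Theorem (Núñez-Betancourt [NB14, Theorem 1.3]).** *Let $I\subseteq S$ be an ideal.*

*(a) If $\dim R/(I\cap R)\le1$, then $\operatorname{Ass}_S H^0_{\mathfrak mS}H^i_I(S)$ is finite for all $i$.*

*(b) If $\mathfrak mS\subseteq\sqrt I$, then $\operatorname{Ass}_S H^{j_1}_{J_1}\cdots H^{j_\ell}_{J_\ell}H^i_I(S)$ is finite for all ideals $J_1,\dots,J_\ell\subseteq S$ and all indices.*

These modules need not have finite length over $D$. Núñez-Betancourt therefore introduced *$\Sigma$-finite* $D$-modules: unions of finite length submodules whose composition factors form a finite set and lie in a prescribed category. He developed their behaviour under subquotients, sums, localization, local cohomology and direct limits. He then applied this theory to the spectral sequences of a direct system of Koszul–Čech double complexes.

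The simplest previous proof that I know is due to Quy [Q, Proposition 3.7 and Theorem 3.8], who also treats $H^j_{\mathfrak mS}H^i_I(S)$ for all $j$. Quy replaces the spectral sequences by an induction on dimension. His proof still uses the theory of $\Sigma$-finite modules, and needs a second induction to control composition factors along a direct limit. It also needs a special extension lemma, because [NB14] proves closure under extensions only when $\mathbb Q\subseteq R$. Bhattacharyya [Bh] extended the theorem to smooth algebras, again using $\Sigma$-finite modules.

### What is new

We replace that theory by the descending chain condition.

**Theorem A.** *Suppose that $\dim R/(I\cap R)\le1$. For all ideals $J_1,\dots,J_\ell\subseteq S$, where $\ell\ge0$, and all indices, the module*
$$H^{j_1}_{J_1}\cdots H^{j_\ell}_{J_\ell}\,H^j_{\mathfrak mS}\,H^i_I(S)$$
*is Artinian over $D$ and has finitely many associated primes over $S$.*

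Part (a) above is the case $\ell=j=0$. Part (b) follows from the case $j=0$, since $H^0_{\mathfrak mS}H^i_I(S)=H^i_I(S)$ when $\mathfrak mS\subseteq\sqrt I$.

The Artinian property and the resulting proof are the new contributions. This property is not implied by $\Sigma$-finiteness: an infinite direct sum of copies of $S/\mathfrak mS$ is $\Sigma$-finite but not Artinian.

The whole proof is in Section 2. It needs no new class of modules, no tracking of composition factors, no direct limits and no spectral sequences. Its only deep input is Lyubeznik's finite length theorem over a field, which the earlier proofs also use. For $n=0$ we have $D=R$, and the central step is essentially the textbook proof, through Melkersson's criterion, that $H^i_{\mathfrak m}(R)$ is Artinian [BS, Theorems 7.1.2 and 7.1.3]. That proof is the model for ours.

Section 3 deduces the second theorem of [NB14], on flat local extensions. Section 4, which is not needed for the proofs, answers Hochster's question negatively for unrestricted $I$.

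## 2. Proof of Theorem A

We use two standard facts.

**(D1)** The ring $R$ is central in $D$, and $S/\mathfrak aS$ is a $D$-module for every ideal $\mathfrak a\subseteq R$. If $M$ is a $D$-module and $f\in S$, then $M_f$ is naturally a $D$-module and $M\to M_f$ is $D$-linear. Hence Čech complexes, local cohomology modules, and their usual maps and long exact sequences all lie in the category of $D$-modules. In particular, $H^0_J(M)$ is a $D$-submodule of $M$, and $H^j_J(M)$ is a $D$-subquotient of a finite direct sum of modules $M_f$. See [L93, Examples 2.1] or [BBLSZ, §2.1].

**(D2)** If $T$ is a polynomial or power series ring in finitely many variables over a field $K$, then $T_f$ has finite length over $D(T,K)$ for every $f\in T$ [L00, Theorem 2 and Corollary 3]. For $T=S/\mathfrak mS$, the ring $D(T,K)$ is generated by $T$ and the divided powers of the partial derivatives, all of which lift to $D$. So $(S/\mathfrak mS)_f$ is an Artinian $D$-module for every $f\in S$.

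Recall also that Artinian modules over any ring are closed under submodules, quotients and extensions.

**Lemma 1.** *An Artinian $D$-module $M$ has finitely many associated primes over $S$.*

*Proof.* For $Z\subseteq\operatorname{Ass}_SM$, consider the $D$-submodule
$$\Gamma(Z)=\sum_{P\in Z}H^0_P(M).$$
If $\operatorname{Ass}_SM$ is infinite, choose, among its infinite subsets, a set $Z$ with $\Gamma(Z)$ minimal. Let $Q\in Z$ have least height. Then $Q$ contains no other member of $Z$, so $\Gamma(Z\setminus\{Q\})_Q=0$. But $\Gamma(Z)$ contains a copy of $S/Q$, so $\Gamma(Z)_Q\ne0$. This contradicts minimality. ∎

The second lemma is Melkersson's criterion [Me], [BS, Theorem 7.1.2], stated for a central element. We include the proof because $D$ is not commutative.

**Lemma 2.** *Let $a\in R$, and let $M$ be a $D$-module in which each element is killed by a power of $a$. If the $D$-module $L=(0:_Ma)$ is Artinian, then so is $M$.*

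*Proof.* Let $N_0\supseteq N_1\supseteq\cdots$ be $D$-submodules of $M$. Since $a$ is central, the sets
$$L_{k,t}=L\cap a^tN_k\qquad(k,t\ge0)$$
are $D$-submodules of $L$, and they decrease in both indices. The chain $L_{k,k}$ is constant from some index $c$ on, so $L_{k,t}=L_{c,c}$ for all $k,t\ge c$. The finitely many chains $(L_{k,t})_k$ with $t<c$ also stabilize. Thus, for all large $k$, we have $L_{k,t}=L_{k+1,t}$ for every $t$.

Fix such a $k$, and suppose that $N_k\neq N_{k+1}$. Choose $v\in N_k\setminus N_{k+1}$ and $t\ge 0$ with $a^{t+1}v=0$ and $t$ as small as possible. Then $a^tv\in L_{k,t}=L_{k+1,t}$, so $a^tv=a^tv'$ for some $v'\in N_{k+1}$. Now $v-v'\in N_k\setminus N_{k+1}$ is killed by $a^t$, a contradiction. ∎

**Proposition 3.** *If $\mathfrak mS\subseteq\sqrt I$, then $H^i_I(S)_f$ is an Artinian $D$-module for all $i$ and all $f\in S$.*

*Proof.* Fix $f$. For an ideal $\mathfrak a\subseteq R$, put $h^i(\mathfrak a)=H^i_I(S/\mathfrak aS)_f$. We show that $h^i(\mathfrak a)$ is Artinian for all $i$. By Noetherian induction, we may assume this for all ideals strictly containing $\mathfrak a$.

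If $\mathfrak a\supseteq\mathfrak m$, the claim follows from (D1) and (D2). Otherwise choose $a\in\mathfrak m\setminus\mathfrak a$ and put $\mathfrak b=(\mathfrak a:_Ra)\supseteq\mathfrak a$. Since $S$ is flat over $R$, there is an exact sequence of $D$-modules
$$0\to S/\mathfrak bS\xrightarrow{\ a\ }S/\mathfrak aS\to S/(\mathfrak a+aR)S\to0 .$$
It gives an exact sequence
$$h^{i-1}(\mathfrak a+aR)\to h^i(\mathfrak b)\to h^i(\mathfrak a)\to h^i(\mathfrak a+aR),$$
whose outer terms are Artinian by induction.

If $\mathfrak b\ne\mathfrak a$, then $h^i(\mathfrak b)$ is also Artinian by induction, and hence so is $h^i(\mathfrak a)$.

If $\mathfrak b=\mathfrak a$, then the middle map is multiplication by $a$ on $h^i(\mathfrak a)$, and the sequence shows that its kernel is Artinian. Since $a\in\sqrt I$, each element of $h^i(\mathfrak a)$ is killed by a power of $a$. Lemma 2 applies. ∎

**Proof of Theorem A.** We reduce to Proposition 3 as in [NB14, §4] and [Q, Theorem 3.8]. Since $\dim R/(I\cap R)\le1$, there is $a\in\mathfrak m$ with $\mathfrak mS\subseteq\sqrt{I+aS}$. On $I$-torsion modules we then have
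$$H^j_{\mathfrak mS}=H^j_{I+\mathfrak mS}=H^j_{I+aS}=H^j_{aS},$$
and this functor is zero for $j>1$. Adjoining $a$ to a list of generators of $I$ gives the exact sequence of Čech cohomology
$$0\to H^1_{aS}H^{i-1}_I(S)\to H^i_{I+aS}(S)\to H^0_{aS}H^i_I(S)\to0 .$$
So $M=H^j_{\mathfrak mS}H^i_I(S)$ is a $D$-subquotient of $H^{i+j}_{I+aS}(S)$. By Proposition 3, $M_f$ is Artinian for every $f\in S$.

By (D1) and exactness of localization, $H^{j_1}_{J_1}\cdots H^{j_\ell}_{J_\ell}(M)$ is a subquotient of a finite direct sum of modules $M_f$. It is therefore Artinian, and Lemma 1 finishes the proof. ∎

**Remark.** The proof applies unchanged to any flat Noetherian $R$-algebra $S$ for which every $(S/\mathfrak mS)_f$ is Artinian over $D(S,R)$.

## 3. Flat local extensions

The case $\ell=j=0$ of the following statement is [NB14, Theorem 1.4]. The reduction is a shortened form of the one in [NB14, §6].

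**Corollary B.** *Let $(R,\mathfrak m)\to S$ be a flat local homomorphism of local rings with $S/\mathfrak mS$ regular. Suppose that $R$ contains a field, and that $\widehat R\to\widehat S$ maps a coefficient field $K$ of $\widehat R$ into a coefficient field $L$ of $\widehat S$. If $I\subseteq S$ satisfies $\dim R/(I\cap R)\le1$, then every module $H^{j_1}_{J_1}\cdots H^{j_\ell}_{J_\ell}H^j_{\mathfrak mS}H^i_I(S)$ has finitely many associated primes.*

*Proof.* Write $\widehat R=K[[z_1,\dots,z_e]]/\mathfrak c$ and put $A=L[[z]]/\mathfrak cL[[z]]$. Then $A$ is a flat local $R$-algebra with maximal ideal $\mathfrak mA$, and $\widehat R\to\widehat S$ factors through $A$.

Send $x_1,\dots,x_n$ to lifts of a regular system of parameters of $\widehat S/\mathfrak m\widehat S$. This gives a map $A[[x_1,\dots,x_n]]\to\widehat S$ that is an isomorphism modulo $\mathfrak m$. It is surjective by completeness. Its kernel $N$ satisfies $N/\mathfrak mN=0$, because $\widehat S$ is flat over $R$. So $N=0$ by Nakayama's lemma. Moreover,
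$$\dim A/(I\widehat S\cap A)\le\dim A/(I\cap R)A=\dim R/(I\cap R)\le1 .$$
Thus Theorem A applies to $\widehat S=A[[x_1,\dots,x_n]]$.

Finally, local cohomology commutes with the faithfully flat extension $S\to\widehat S$. Each associated prime of an $S$-module $M$ is the contraction of an associated prime of $M\otimes_S\widehat S$ [Mat, Theorem 23.2], so finiteness descends to $S$. ∎

## 4. The hypothesis on $I$ cannot be dropped

The Artinian conclusion of Theorem A can fail as soon as $\dim R/(I\cap R)=2$. Take $n=0$ and Hartshorne's example $R=K[[x,y,u,v]]/(xu+yv)$, $I=(u,v)$. Here $H^2_I(R)$ has an infinite-dimensional socle [Ha].

For unrestricted $I$, even the finiteness of associated primes fails. I know of no earlier counterexample to Hochster's question. The one below uses the tridiagonal matrix technique of Katzman [Ka] and Singh–Swanson [SS]. The additional point is to make all the resulting primes lie over $\mathfrak m$.

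Put
$$B=\mathbb C[a,b,c,d]/(ad-bc),\qquad F=bu^2x^2-auxvy+bv^2y^2,\qquad A=B[x,y,u,v]/(F).$$
Let $\mathfrak m\subset A$ be generated by the eight variables. Put $R=A_{\mathfrak m}$, $S=R[t,w]$, and
$$J=(a-tb,\ c-td,\ wb,\ wd),\qquad I=J+(u,v).$$

**Proposition C.** *Let $r\ge2$ be an integer and $\lambda=2\cos(\pi/r)$. Then $(\mathfrak m,t-\lambda,w)$ is an associated prime of $H^5_I(S)$. Hence $\operatorname{Ass}_SH^0_{\mathfrak mS}H^5_I(S)$ is infinite.*

*Proof.* Put
$$H=H^5_I(A[t,w]),\qquad M=H^2_{(u,v)}(A),\qquad Q=H^3_J(B[t,w]).$$
Since $(\mathfrak m,t-\lambda,w)$ is maximal, it suffices to show that $H$ is $\mathfrak m$-torsion and has a nonzero element killed by $t-\lambda$ and $w$.

*Step 1: $H=M\otimes_BQ$ and $Q=bQ$.* In $B[t,w]$ we have $(c-td)\,wb=(a-tb)\,wd$. So $J$ has the same radical as $(a-tb,\ wd,\ c-td+wb)$. Top Čech cohomology commutes with tensor products. Therefore $H^3_J(N[t,w])=N\otimes_BQ$ for every $B$-module $N$, and $H=M\otimes_BQ$.

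Modulo $b$ we have $a\cdot wd=0$, so $J$ has the same radical there as $(a+wd,\ c-td)$. Hence $Q/bQ=0$. It follows that
$$N\otimes_BQ=0\quad\text{whenever each element of $N$ is killed by a power of $b$.}\tag{$*$}$$

*Step 2: $H$ is $\mathfrak m$-torsion.* After inverting $b$ or $d$, the ideal $J$ has two generators. So $H_b=H_d=0$.

After inverting $bx$, the relation $F=0$ gives $u^2\in(v)$, so $M_{bx}=0$. Applying $(*)$ to $N=M_x$ gives $H_x=0$. Symmetrically, $H_y=0$. The claim follows because $H$ is $I$-torsion and $\mathfrak m\subseteq I+(b,d,x,y)$.

*Step 3: $N_\lambda=B/(a-\lambda b)$ is a $B$-direct summand of $M$.* The module $M$ is the cokernel of $F$ on $H^2_{(u,v)}(B[x,y,u,v])$. The latter is $B$-free on the monomials $x^iy^ju^{-k}v^{-l}$ with $i,j\ge0$ and $k,l\ge1$. Give such a monomial the degree $(i+k,\,j+l,\,i+j)$. Multiplication by $F$ is then homogeneous of degree $(0,0,2)$.

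The components of degrees $(r,r,r)$ and $(r,r,r-2)$ have the respective bases
$$e_i=x^iy^{r-i}u^{i-r}v^{-i},\qquad e_i'=x^{i-1}y^{r-i-1}u^{i-r-1}v^{-i-1}\qquad(1\le i\le r-1).$$
With $e_0=e_r=0$, we have $Fe_i'=be_{i-1}-ae_i+be_{i+1}$. So the component of $M$ of degree $(r,r,r)$ is the cokernel of $bT-a\cdot\mathrm{id}$, where $T$ has ones next to the diagonal and zeros elsewhere.

The real symmetric matrix $T$ has the eigenvalue $\lambda$, with eigenvector $(\sin(i\pi/r))_{i=1}^{r-1}$. Diagonalizing $T$ proves the claim.

*Step 4: conclusion.* By Steps 1 and 3, $N_\lambda\otimes_BQ$ is a $B[t,w]$-direct summand of $H$. In $N_\lambda$, the ideal generated by $c-\lambda d$ is killed by $b$, and the quotient by this ideal is $\mathbb C[b,d]$. The image of $J$ in $C=\mathbb C[b,d,t,w]$ is the product $(b,d)(t-\lambda,w)$. By $(*)$ and the Mayer–Vietoris sequence,
$$N_\lambda\otimes_BQ\;\cong\;H^3_{(b,d)(t-\lambda,w)}(C)\;\cong\;H^4_{(b,d,t-\lambda,w)}(C).$$
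The last module has a nonzero element killed by $t-\lambda$ and $w$. ∎

## References

[BBLSZ] B. Bhatt, M. Blickle, G. Lyubeznik, A. K. Singh and W. Zhang, *Local cohomology modules of a smooth $\mathbb Z$-algebra have finitely many associated primes*, Invent. Math. 197 (2014), 509–519.

[Bh] R. Bhattacharyya, *Smooth algebra and finiteness of the set of associated primes of local cohomology modules*, arXiv:1512.04873.

[BS] M. P. Brodmann and R. Y. Sharp, *Local Cohomology: An Algebraic Introduction with Geometric Applications*, Cambridge University Press, 1998.

[Ha] R. Hartshorne, *Affine duality and cofiniteness*, Invent. Math. 9 (1970), 145–164.

[Ka] M. Katzman, *An example of an infinite set of associated primes of a local cohomology module*, J. Algebra 252 (2002), 161–166.

[L93] G. Lyubeznik, *Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)*, Invent. Math. 113 (1993), 41–55.

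[L00] G. Lyubeznik, *Finiteness properties of local cohomology modules: a characteristic-free approach*, J. Pure Appl. Algebra 151 (2000), 43–50.

[Mat] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[Me] L. Melkersson, *On asymptotic stability for sets of prime ideals connected with the powers of an ideal*, Math. Proc. Cambridge Philos. Soc. 107 (1990), 267–271.

[NB14] L. Núñez-Betancourt, *Associated primes of local cohomology of flat extensions with regular fibers and $\Sigma$-finite $D$-modules*, J. Algebra 399 (2014), 770–781; arXiv:1210.3107.

[Q] P. H. Quy, *Some results on local cohomology of polynomial and formal power series rings: the one dimensional case*, arXiv:1507.02363.

[SS] A. K. Singh and I. Swanson, *Associated primes of local cohomology modules and of Frobenius powers*, Int. Math. Res. Not. 2004, no. 33, 1703–1733.
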